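\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\Note}{\medskip\noindent\textbf{Note:} }

\title{Short proofs of three characterisations\\ of the sequential product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Van de Wetering showed that the standard sequential product $a\circ b=\sqrt a\,b\sqrt a$ is singled out by any one of three properties: (1) invariance under unital order isomorphisms, (2) symmetry with respect to an inner product, and (3) preservation of inverses. We give shorter proofs of all three theorems by computing the maps $b\mapsto a\circ b$ directly. An invariant product acts by scalars on Peirce spaces, the logarithm of a symmetric product is a Jordan product, and a product that preserves inverses is a derivative of the inverse map. Neither the Koecher--Vinberg theorem nor a description of the order isomorphisms is needed. We also find that continuity can be dropped from the first theorem for Euclidean Jordan algebras, and invariance from the third.
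\end{abstract}

\section{Introduction}
A yes-or-no test on a quantum system is described by an \emph{effect}, an operator between $0$ and $1$. The test that asks for a positive answer to $a$ followed by a positive answer to $b$ is described by their \emph{sequential product} $a\circ b=\sqrt a\,b\sqrt a$.

Gudder and Greechie \cite{GG} proposed axioms for such an operation. These admit other solutions, such as $a^{1/2+it}\,b\,a^{1/2-it}$ \cite{LW}, so one may ask what distinguishes the standard one. Answers in related axiomatic settings were given in \cite{GL,WW}. Van de Wetering \cite{vdW} gave three answers that start from the Gudder--Greechie axioms themselves. Roughly:

\begin{quote}
Each of the following conditions forces a sequential product to be the standard one.
\begin{itemize}
\item \emph{Invariance}: $\Phi(a\circ b)=\Phi(a)\circ\Phi(b)$ for every unital order isomorphism $\Phi$.
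\item \emph{Symmetry}: $\inn{a\circ b,c}=\inn{b,a\circ c}$ for a complete inner product.
\item \emph{Invertibility preservation}: $(a\circ b)^{-1}=a^{-1}\circ b^{-1}$ for invertible $a$ and $b$.
\end{itemize}
\end{quote}

\noindent\textbf{Note:} The exact statements are theorems \ref{thm:invariant}, \ref{thm:symmetric} and \ref{thm:inverse}. In the numbering of the arXiv version of \cite{vdW}, the first contains Theorem 5.9, Corollary 5.10 and Theorem 5.11, the second contains Theorem 5.14, and the third contains Theorem 5.19. All the infinite-dimensional cases are included.

\medskip
Our aim is to prove these theorems more simply. The original proofs compare two products. A universal property of quotients shows that their multiplication maps differ by order isomorphisms $\Theta_a$. A calculus for the $\Theta_a$ is then developed, and each condition is shown to imply $\Theta_a^2=\id$. For invariance this uses the description of the order isomorphisms of each simple algebra. For symmetry the second product first has to be produced, which is done with Chu's infinite-dimensional Koecher--Vinberg theorem \cite{Chu}.

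We work with a single product and determine its multiplication maps $L_a$. Under invariance, $L_a$ is a scalar on each Peirce space, and the positivity of $L_a$ and of its inverse fixes that scalar. Under symmetry, the operators $T_y=\log L_{\exp y}$ satisfy $\inn{T_yx,x}=\inn{y,x^2}$, which yields the Jordan algebra and identifies the product at the same time. Under invertibility preservation, $a\circ b$ is minus the derivative of the inverse map at $a^{-1/2}$ in the direction $b$. The only common preparation is a functional calculus that does not depend on the product.

Several ingredients are borrowed. From \cite{vdW} we keep the route to spectral theory through Kadison's representation theorem, the positivity of the inner product, the use of the transpose and (there for spin factors) of rotations, and the removal of a sign by taking a square root, which also occurs in \cite{GL,WW}. We prove what we need of these. Building a Jordan product from self-adjoint generators of cone automorphisms is the idea behind the usual proof of the Koecher--Vinberg theorem \cite[Chapter III]{FK} and the work of Bellissard and Iochum \cite{BI}, and the orthogonality property of such generators that we use is due to Connes \cite{Connes74}. Direct constructions of a Jordan product from spectral data, in finite dimension and under other hypotheses, can be found in \cite{vdW19,AOU}. That a Jordan algebra can be recovered from its inverse map is classical \cite{Springer,FK}, and is central to the characterisation of JB-algebras by Roelands and Tiersma \cite{RT}.

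Section \ref{sec:def} contains the definitions and the results we quote. In section \ref{sec:basic} we set up the functional calculus, and in section \ref{sec:structure} we check that it applies to the spaces of interest. The three characterisations are proved in section \ref{sec:unique}.

\section{Definitions}\label{sec:def}
Throughout, $V$ is an Archimedean order unit space with norm $\|x\|=\inf\{r>0~;~-r1\le x\le r1\}$. Its \emph{effects} are the elements of $E=[0,1]_V$, and $a^\perp:=1-a$. An effect $p$ is \emph{sharp} if $0$ is the only effect below both $p$ and $p^\perp$. Order isomorphisms are understood to be linear.

\begin{definition}\cite{GG}
Let $\circ$ be a binary operation on $E$. Say that $a$ and $b$ \emph{commute}, written $a\mid b$, if $a\circ b=b\circ a$. The operation is a \emph{sequential product} if the following hold, whenever the sums lie in $E$.
\begin{enumerate}
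\item[(S1)] $a\circ(b+c)=a\circ b+a\circ c$.
\item[(S2)] $1\circ a=a$.
\item[(S3)] $a\circ b=0$ implies $b\circ a=0$.
\item[(S4)] $a\mid b$ implies $a\mid b^\perp$ and $a\circ(b\circ c)=(a\circ b)\circ c$.
\item[(S5)] $c\mid a$ and $c\mid b$ imply $c\mid a\circ b$ and $c\mid a+b$.
\end{enumerate}
It is \emph{continuous} if $a\mapsto a\circ b$ is norm-continuous for each $b$.
\end{definition}

\begin{definition}\cite{vdW}\label{def:SES}
The space $V$ is a \emph{sequential effect space} (SES) if every decreasing sequence $(a_n)$ in $E$ has an infimum in $E$, and there is a sequential product for which $b\circ\bigwedge a_n=\bigwedge(b\circ a_n)$, and $b\mid\bigwedge a_n$ whenever $b$ commutes with every $a_n$.
\end{definition}

The unit intervals of these spaces are exactly the convex $\sigma$-sequential effect algebras, by the representation theorems of \cite{GP,JW}. Other sequential products on a SES are not required to respect infima. We quote two facts about order unit spaces.
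\begin{enumerate}
\item[(O1)] If decreasing sequences in $E$ have infima in $E$, then $V$ is norm complete \cite{JW}.
\item[(O2)] Let $V$ be norm complete and have a bilinear product with unit $1$ such that products of positive elements are positive. Then $V\cong C(X)$ as an ordered algebra, for a compact Hausdorff space $X$ \cite{Kadison}.
\end{enumerate}

\begin{definition}
A \emph{Jordan algebra} is a real vector space with a commutative unital bilinear product $*$ such that the operators $T_x(y):=x*y$ satisfy $T_xT_{x^2}=T_{x^2}T_x$. Its \emph{positive} elements are the squares. It is a \emph{Euclidean Jordan algebra} (EJA) if it is a Hilbert space, of any dimension, in which all $T_x$ are self-adjoint and the set of positive elements is self-dual. We write $Q_x:=2T_x^2-T_{x^2}$. The \emph{standard product} is $a\circ b=Q_{\sqrt a}\,b$.
\end{definition}

On the self-adjoint part of a von Neumann algebra we have $x*y=\frac12(xy+yx)$ and $Q_xy=xyx$. The standard product satisfies (S1)--(S5) on these algebras and on EJAs \cite{vdW20}, although our proofs do not use this.

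Let $V$ be an EJA, or $B(H)^\sa$ for a complex Hilbert space $H$. In both cases $V$ is a JB-algebra, and in particular a complete order unit space (see \cite{WWW} for EJAs). A \emph{frame} is a family $(e_i)$ of orthogonal minimal idempotents with sum $1$. In an EJA it is finite, and in $B(H)^\sa$ it consists of the projections onto the vectors of an orthonormal basis. The elements $\sum\lambda_ie_i$ with $(\lambda_i)$ bounded are called \emph{diagonal}. Every element of an EJA, and every element of $B(H)^\sa$ with finite spectrum, is diagonal in some frame. We use the following standard facts.
\begin{enumerate}
\item[(J1)] The map $Q_x$ is positive and $Q_x^2=Q_{x^2}$. For invertible $x$ and $y$ we have $Q_x^{-1}=Q_{x^{-1}}$ and $(Q_xy)^{-1}=Q_x^{-1}y^{-1}$. If $p$ is idempotent and $0\le b\le p$, then $Q_pb=b$ and $Q_{p^\perp}b=0$. In particular idempotents are sharp.
\item[(J2)] (Peirce decomposition.) Given a frame and $i\ne j$, put $V_{ij}:=\{v~;~e_i*v=e_j*v=\frac12v\}$. The \emph{Peirce projections} $Q_{e_i}$ and $Q_{e_i+e_j}-Q_{e_i}-Q_{e_j}$ have ranges $\R e_i$ and $V_{ij}$, and together they separate the points of $V$. For $x=\sum\lambda_ie_i$ they commute with $T_x$. On $V_{ij}$ the map $T_x$ is the scalar $\frac12(\lambda_i+\lambda_j)$, so that $Q_x$ is the scalar $\lambda_i\lambda_j$.
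\item[(J3)] There is an inner product on $V_{ij}$ with $u*v=(u,v)(e_i+e_j)$. For $\alpha,\beta\ge0$ and $v\in V_{ij}$, the element $\alpha e_i+\beta e_j+v$ is positive if and only if $(v,v)\le\alpha\beta$.
\item[(J4)] If $V$ is an EJA and $\dim V_{ij}=2$, then $e_i$ and $e_j$ lie in a direct summand isomorphic to $B(\C^n)^\sa$.
\end{enumerate}
For (J1) see \cite[Chapter 1]{AS}. An EJA is a finite direct sum of finite-dimensional simple algebras and spin factors \cite{WWW}. For the former, (J2)--(J4) are in \cite[Chapters IV and V]{FK}, and for spin factors and $B(H)^\sa$ they follow directly from the definition of the product. Fact (J4) is read off from the Jordan--von Neumann--Wigner classification, which \cite{vdW} uses as well.

\section{Basic propositions}\label{sec:basic}
In this section $\circ$ is any sequential product on the effects of $V$.

By (S1) the map $b\mapsto a\circ b$ extends to an additive monotone map $L_a:V\to V$. Such a map is $\mathbb Q$-linear and bounded, and hence linear. We also write $a\circ x$ for $L_ax$. From $a\mid a$ we get $a\mid a^\perp$ and then $a\mid 1$, so that $L_a1=a$ and $a\circ b\le a$ for effects $b$. By (S4), $a\mid b$ implies $L_aL_b=L_{a\circ b}$.

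\subsection{Sharpness}
\begin{proposition}\cite{GG}\label{prop:sharp}
An effect $p$ is sharp if and only if $p\circ p=p$. In that case every effect $a\le p$ satisfies $p\circ a=a\circ p=a$ and $p^\perp\circ a=a\circ p^\perp=0$.
\end{proposition}
\begin{proof}
The effect $p\circ p^\perp=p^\perp\circ p$ is below $p$ and $p^\perp$. If $p$ is sharp it vanishes, which means that $p\circ p=p$. Conversely, suppose it vanishes and let $a\le p$. Then $p^\perp\circ a\le p^\perp\circ p=0$, so $a\circ p^\perp=0$ by (S3), and $p\circ a=a\circ p=a$ by (S4). If also $a\le p^\perp$, then $a=p\circ a\le p\circ p^\perp=0$.
\end{proof}

\subsection{Classical subspaces}
The next definition refers only to the order of $V$.

\begin{definition}
A subspace $A\subseteq V$ containing $1$ is \emph{classical} if it is unitally order isomorphic to some $C(X)$, with $X$ compact Hausdorff, such that the continuous indicator functions are sharp in $V$ and span a dense subspace of $A$. We write $xy$ for the pointwise product in $A$. We call $V$ \emph{spectral} if it is norm complete and each of its elements lies in a classical subspace.
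\end{definition}

\begin{proposition}\label{prop:classical}
Let $A$ be classical, let $a,b\in A$ be effects and let $x\in A$. Then $L_ax=ax$ and $L_aL_b=L_{ab}=L_bL_a$.
\end{proposition}
\begin{proof}
Let $p\in A$ be an indicator function. Since $ap\le p$ and $ap^\perp\le p^\perp$, proposition \ref{prop:sharp} shows that both commute with $p$, with products $ap$ and $0$. By (S5) their sum $a$ commutes with $p$, so $a\circ p=p\circ a=ap$. As $L_a$ is linear and bounded, $L_ax=ax$ for all $x\in A$. In particular $a\mid b$, and (S4) gives the second claim.
\end{proof}

Suppose now that $V$ is spectral. The proposition gives $L_{\lambda1}=\lambda\,\id$, and then $L_{\lambda a}=\lambda L_a$, for $\lambda\in[0,1]$. We can therefore define $L_a$ for all $a\ge0$ by rescaling, and the proposition remains true for positive $a$ and $b$.

If $\alpha1\le x\le\beta1$ and $f$ is continuous on $[\alpha,\beta]$, we define $f(x)$ pointwise in a classical subspace containing $x$. The choice of subspace is immaterial. For powers of a positive element this follows from $a^n=L_a^n1$, and the general case follows by translation and polynomial approximation. Since classical subspaces are defined without reference to $\circ$, \emph{this functional calculus is the same for all sequential products on $V$}.

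The same then holds for inverses. Call $a\ge0$ \emph{invertible} if $a\circ c=c\circ a=1$ for some $c\ge0$. This forces $1\le\|c\|a$. Conversely, if $a\ge\varepsilon1$ with $\varepsilon>0$, the functional calculus supplies an element $a^{-1}$ with $L_{a^{-1}}=L_a^{-1}$. So $a$ is invertible, and $c=a^{-1}$ is its only inverse.

\section{Structure of sequential effect spaces}\label{sec:structure}
We show that all the spaces under consideration are spectral, and we compute $L_p$ for the idempotents $p$ of a Jordan algebra.

\subsection{A spectral theorem}
\begin{example}\label{ex:diagonal}
In an EJA or in $B(H)^\sa$, the diagonal elements of a frame form a classical subspace. So does the self-adjoint part of a commutative von Neumann subalgebra of a von Neumann algebra. Hence EJAs and the self-adjoint parts of von Neumann algebras are spectral.
\end{example}

\begin{proposition}\label{prop:spectral}
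Every SES is spectral.
\end{proposition}
\begin{proof}
Completeness is (O1). Let $\circ$ be as in definition \ref{def:SES}. Every effect lies in a maximal set $M$ of mutually commuting effects, so it suffices to show that the span $A$ of such a set is classical.

By maximality, $M$ contains $1$ and is closed under $\circ$, complements, sums that lie in $E$, and decreasing infima. It is then also closed under differences $b-c=(b^\perp+c)^\perp$ with $c\le b$. Any effect $b$ commutes with $\frac1nb$ by (S5). Likewise $b^\perp$, and hence $b$, commutes with $\frac1nb^\perp$. So $b$ commutes with their sum $\frac1n1$. Taking sums and infima, we see that $M$ contains $\lambda1$ for all $\lambda\in[0,1]$, and therefore $\lambda b=b\circ\lambda1$ for $b\in M$. Each element of $A$ thus has the form $n(b-c)$ with $b,c\in M$ and $n\in\mathbb N$, and the closure properties give $A\cap E=M$.

On $M$ the product is commutative and linear in the second argument, so it extends to a bilinear product on $A$. By (O1) and (O2), $A\cong C(X)$. The indicator functions are idempotent and hence sharp. By the Stone--Weierstrass theorem it remains to see that they separate any two points $s\ne t$ of $X$. Choose $f\in M$ with $f(t)=0$ and $f=1$ on an open neighbourhood $U$ of $s$, and let $g=\bigwedge f^n\in M$. From $g\le f^{2n}$ we get $\sqrt g\le f^n$ for all $n$, so $\sqrt g\le g$ and $g$ is an indicator function. Clearly $g(t)=0$. Every function in $M$ that vanishes outside $U$ lies below $g$, so $g(s)=1$.
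\end{proof}

\subsection{Idempotents in Jordan algebras}
The next proposition rests on a familiar Cauchy--Schwarz argument, see \cite{AS,WWW}.

\begin{proposition}\label{prop:idempotent}
Let $V$ be an EJA or $B(H)^\sa$, with any sequential product. Then $L_p=Q_p$ for every idempotent $p$.
\end{proposition}
\begin{proof}
Let $\varphi$ be a state and put $\omega=\varphi L_p$. This is a positive functional with $\omega(p^\perp)=0$, so $\omega(p^\perp*x)^2\le\omega(p^\perp)\,\omega(x^2)=0$ for all $x$. Hence $\omega T_p=\omega$ and $\omega Q_p=\omega$. As states separate points, $L_p=L_pQ_p$. For an effect $b$ we have $0\le Q_pb\le p$, so $L_pQ_pb=Q_pb$ by proposition \ref{prop:sharp}.
\end{proof}

\begin{corollary}\label{cor:singular}
A sequential product on an EJA is standard as soon as $L_b=Q_{\sqrt b}$ for all invertible $b\ge0$.
\end{corollary}
\begin{proof}
Given $a=\sum\lambda_ie_i\ge0$, put $p=\sum_{\lambda_i>0}e_i$ and $b=a+p^\perp$. Then $b$ is invertible and $a=pb$, so $L_a=L_pL_b=Q_pQ_{\sqrt b}$. This equals $Q_{\sqrt a}$ by (J2).
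\end{proof}

\section{Uniqueness of the sequential product}\label{sec:unique}
The three subsections below are independent of each other.

\subsection{Invariance determines the product}
\begin{definition}
A sequential product is \emph{invariant} if $\Phi L_a=L_{\Phi(a)}\Phi$ for all effects $a$ and all unital order isomorphisms $\Phi:V\to V$.
\end{definition}

We only need a few explicit order isomorphisms.

\begin{lemma}\label{lem:scalar}
Let $V$ be an EJA or $B(H)^\sa$, and fix a frame and indices $i\ne j$. Let $G$ be the group of unital order isomorphisms that fix every diagonal element and map $V_{ij}$ onto itself. A linear map $V_{ij}\to V_{ij}$ that commutes with $G$ is a scalar.
\end{lemma}
\begin{proof}
The map preserves the eigenspaces in $V_{ij}$ of all elements of $G$, and a linear map that preserves every line is a scalar. We may therefore assume $\dim V_{ij}\ge2$ and show that every line is an intersection of such eigenspaces.

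Suppose $\dim V_{ij}\ge3$. For a unit vector $u\in V_{ij}$ let $s=u+1-e_i-e_j$. Then $s^2=1$, so by (J1) the map $R_u:=Q_s=2T_s^2-\id$ is a unital order isomorphism. We have
\[
T_se_i=T_se_j=\tfrac12u,\qquad T_sv=(u,v)(e_i+e_j)\quad\text{for }v\in V_{ij},
\]
and $T_s$ fixes the diagonal elements with $\lambda_i=\lambda_j=0$. Hence $R_u$ fixes those elements too, exchanges $e_i$ and $e_j$, and acts on $V_{ij}$ by $v\mapsto2(u,v)u-v$. For orthonormal $u$ and $w$ it follows that $R_uR_w\in G$, and that its $(-1)$-eigenspace in $V_{ij}$ is the plane spanned by $u$ and $w$. Every line is the intersection of two planes.

Suppose $\dim V_{ij}=2$ and let $0\ne u\in V_{ij}$. By (J4), $e_i$ and $e_j$ lie in a summand $B(K)^\sa$ with $K$ a complex Hilbert space, possibly all of $V$. The frame elements in this summand come from an orthonormal basis of $K$, whose phases we choose so that $u$ is a real matrix. Transposition in this basis, extended by the identity on the other summands, belongs to $G$. Its fixed space in $V_{ij}$ is $\R u$.
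\end{proof}

\begin{theorem}\label{thm:invariant}
An invariant sequential product on an EJA, and in particular on a finite-dimensional von Neumann algebra, is the standard product. The same holds for a continuous invariant sequential product on $B(H)$, for any complex Hilbert space $H$.
\end{theorem}
\begin{proof}
Fix a frame. We show that $L_a=Q_{\sqrt a}$ for every diagonal $a=\sum\lambda_ie_i\ge0$. In an EJA every effect is of this form for some frame. In $B(H)$ such effects are norm dense, and continuity finishes the proof.

By propositions \ref{prop:classical} and \ref{prop:idempotent}, $L_a$ commutes with $Q_p$ for every diagonal idempotent $p$, and hence with the Peirce projections. So does $Q_{\sqrt a}$. As these projections separate points, it suffices to compare the two maps on their ranges. Both maps send $e_i$ to $\lambda_ie_i$.

Now let $V_{ij}\ne0$. By invariance $L_a$ commutes with the group $G$ of lemma \ref{lem:scalar}, so it acts on $V_{ij}$ as a scalar $c(a)$. We have $c(ab)=c(a)c(b)$ for positive diagonal $a$ and $b$, and in particular $c(a)=c(\sqrt a)^2\ge0$. For a unit vector $u\in V_{ij}$ the element $e_i+e_j+u$ is positive, and hence so is its image $\lambda_ie_i+\lambda_je_j+c(a)u$ under $L_a$. By (J3),
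\begin{equation}\label{eq:bound}
0\le c(a)\le\sqrt{\lambda_i\lambda_j}.
\end{equation}
If $\lambda_i\lambda_j\ne0$, put $b=\lambda_i^{-1}e_i+\lambda_j^{-1}e_j$. Then $c(a)c(b)=c(e_i+e_j)=1$, while \eqref{eq:bound} applied to $b$ gives $c(b)\le1/\sqrt{\lambda_i\lambda_j}$. So in all cases $c(a)=\sqrt{\lambda_i\lambda_j}$, which is the scalar by which $Q_{\sqrt a}$ acts.
\end{proof}

\Note The transpose cannot be avoided, because the product $a^{1/2+it}\,b\,a^{1/2-it}$ of \cite{LW} is invariant under all unitary conjugations.

\subsection{Symmetry determines the product}
Here no Jordan product is given in advance. We obtain it by taking the logarithm of the sequential product.

\begin{theorem}\label{thm:symmetric}
Let $V$ be a SES, or more generally a spectral space, that is a Hilbert space for an inner product $\inn{\cdot,\cdot}$. Let $\circ$ be a sequential product with $\inn{a\circ b,c}=\inn{b,a\circ c}$ for all effects $a,b,c$. Then $V$ is an EJA with the given order, unit and inner product, and $\circ$ is its standard product.
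\end{theorem}
\begin{proof}
\emph{The inner product.} Every $L_a$ is self-adjoint. For $a,b\ge0$ and $r=\sqrt{a\circ b}$ we therefore have
\begin{equation}\label{eq:positive}
\inn{a,b}=\inn{1,a\circ b}=\inn{1,r\circ r}=\inn{r,r}\ge0.
\end{equation}
By linearity $\inn{x,y}=\inn{1,xy}$ on each classical subspace, so that $\inn{x,x}\le\|x\|^2\inn{1,1}$. Both norms on $V$ are complete, so they are equivalent by the open mapping theorem. A classical subspace $C(X)$ is then reflexive, which forces $X$ to be finite. Thus every $x\in V$ is a finite sum
\begin{equation}\label{eq:decomposition}
x=\sum\lambda_ip_i,\qquad\text{with}\quad\sum p_i=1\quad\text{and}\quad\inn{p_i,p_j}=0\text{ for }i\ne j,
\end{equation}
where the $p_i$ are the indicator functions of the points of $X$. If $\inn{x,b}\ge0$ for all $b\ge0$, then taking $b=p_i$ gives $\lambda_i\ge0$. Together with \eqref{eq:positive} this shows that the positive cone is self-dual.

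\emph{The logarithm.} For $y\in V$ the bounded operator $L_{\exp y}=L_{\exp(y/2)}^2$ is positive definite and invertible. Let
\[
T_y:=\log L_{\exp y}
\]
be its self-adjoint logarithm. Positive definite square roots are unique, so $e^{tT_y}=L_{\exp(ty)}$ for $t=\pm2^{-n}$. Along these values of $t$, of either sign,
\[
T_y=\lim_{t\to0}\ t^{-1}(L_{\exp(ty)}-\id).
\]
Computing in a classical subspace containing $y$, we get $T_y1=y$ and $T_yy=y^2$. Now let $x$ be any element, decomposed as in \eqref{eq:decomposition}. For $i\ne j$ we have
\[
\inn{T_yp_i,p_j}=\lim_{t\to0}\ t^{-1}\inn{L_{\exp(ty)}p_i,p_j}=0,
\]
because the inner product inside the limit is non-negative by \eqref{eq:positive}, whatever the sign of $t$. Hence $\inn{T_yp_i,p_i}=\inn{T_y1,p_i}=\inn{y,p_i}$, and so
\begin{equation}\label{eq:key}
\inn{T_yx,x}=\sum\lambda_i^2\inn{y,p_i}=\inn{y,x^2}\qquad\text{for all }x,y\in V.
\end{equation}

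\emph{The Jordan product.} A self-adjoint operator is determined by its quadratic form, so \eqref{eq:key} shows that $T_y$ is linear in $y$. Put $x*y:=T_xy$. The trilinear form $\tau(x,y,z):=\inn{x*y,z}$ is symmetric in its last two arguments, and since $x*x=x^2$, equation \eqref{eq:key} reads $\tau(y,x,x)=\tau(x,x,y)$. Polarising in $x$ gives $2\tau(y,x,z)=\tau(x,y,z)+\tau(z,x,y)$, or equivalently
\[
3\tau(y,x,z)=\tau(x,y,z)+\tau(y,x,z)+\tau(z,x,y).
\]
The right-hand side is symmetric in all three variables, so $*$ is commutative. Its unit is $1$, and its squares are exactly the positive elements of $V$. By proposition \ref{prop:classical} the operators $L_{\exp x}$ and $L_{\exp(x^2)}$ commute. So do their logarithms $T_x$ and $T_{x^2}$, which is the Jordan identity. Hence $V$ is an EJA.

Finally let $a\ge0$ be invertible, and write $a=\sum\lambda_ie_i$ in a frame of this EJA. By example \ref{ex:diagonal} we have $a=\exp y$ for $y=\sum(\log\lambda_i)e_i$. By (J2), the map $L_a=e^{T_y}$ multiplies $e_i$ by $\lambda_i$ and $V_{ij}$ by $\sqrt{\lambda_i\lambda_j}$. So $L_a=Q_{\sqrt a}$, and corollary \ref{cor:singular} applies.
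\end{proof}

\subsection{Invertibility preservation determines the product}
\begin{definition}
A sequential product is \emph{invertibility preserving} if for all invertible $a,b\ge0$ the element $a\circ b$ is invertible, with inverse $a^{-1}\circ b^{-1}$.
\end{definition}

We saw in section \ref{sec:basic} that all sequential products on a spectral space have the same inverse map. It is therefore enough to express the product in terms of this map.

\begin{theorem}\label{thm:inverse}
A SES, or more generally a spectral space, has at most one continuous invertibility preserving sequential product.
\end{theorem}
\begin{proof}
Let $\circ$ be invertibility preserving, let $c\ge0$ be invertible and let $b\in V$. Put $x=L_c^{-1}b$, so that $c+tb=c\circ(1+tx)$. For small real $t$ the element $1+tx$ is positive and invertible, with inverse $1-tx+O(t^2)$ by the functional calculus. Hence
\[
(c+tb)^{-1}=L_c^{-1}(1+tx)^{-1}=c^{-1}-tL_c^{-2}b+O(t^2).
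\]
For an invertible $a\ge0$ take $c=a^{-1/2}$. Then $L_c^{-2}=L_a$, so
\begin{equation}\label{eq:derivative}
a\circ b=-\frac{d}{dt}\Big|_{t=0}\big(a^{-1/2}+tb\big)^{-1}.
\end{equation}
The right-hand side does not depend on $\circ$. Every effect $a$ is the limit of the invertible effects $(1-\varepsilon)a+\varepsilon1$, so a continuous product is determined by \eqref{eq:derivative}.
\end{proof}

\begin{corollary}
An invertibility preserving sequential product on an EJA is the standard product. The same holds on a von Neumann algebra if the product is continuous.
\end{corollary}
\begin{proof}
The identities in (J1), which are evident in a von Neumann algebra, allow the computation above to be made with $Q_{\sqrt c}$ in place of $L_c$. So the right-hand side of \eqref{eq:derivative} equals $Q_{\sqrt a}\,b$. The remaining effects are covered by corollary \ref{cor:singular} in the first case and by continuity in the second.
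\end{proof}

\Note In \cite[Theorem 5.19]{vdW} one of the two products being compared is also assumed to be invariant, and it is left open there whether this is necessary. Theorem \ref{thm:inverse} shows that it is not.

\section{Conclusion}
Once it is known that every sequential product is pointwise multiplication on a classical subspace, each of the three conditions lets us calculate $L_a$: as the scalar $\sqrt{\lambda_i\lambda_j}$ on a Peirce space, as the exponential of a Jordan multiplication, or as a derivative of the inverse map. No comparison with a second product is required.

Continuity was used only to pass from a dense set of effects to all of them, and on a Euclidean Jordan algebra none of the three characterisations needs it. This partly answers a question in \cite{vdW}. We have not settled whether it can also be dropped from theorem \ref{thm:invariant} for infinite-dimensional $B(H)$, or from theorem \ref{thm:inverse} for an arbitrary sequential effect space.

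\end{document}
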